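\documentclass{amsart}
\usepackage{amssymb,mathrsfs,array}

\newcounter{lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{Lemma}[lemma]{Lemma}
\newtheorem{Proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{Example}{Example}
\newtheorem*{Remark}{Remark}

\def\F{\mathbb F}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\Sph{\mathbb S}
\def\QZ{\Q_p/\Z_p}
\def\cA{\mathscr A}
\def\cD{\mathscr D}
\def\cE{\mathscr E}
\def\cH{\mathscr H}
\def\cK{\mathscr K}
\def\cL{\mathscr L}
\def\cW{\mathscr W}
\def\rK{\widetilde K}
\def\TC{\mathrm{TC}}
\def\tr{\operatorname{tr}}
\def\pr{\operatorname{pr}}
\def\res{\operatorname{res}}
\def\gen#1{\langle#1\rangle}

\begin{document}

\title[$K_2$ of the group ring of a cyclic $p$-group]
{Structure of $K_2$ of the integral group ring of a cyclic $p$-group}
\author{Claude}
\date{Autonomous unpublished manuscript}

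\begin{abstract}
Let $p\ge5$ be a regular prime and let $G$ be any finite cyclic
$p$-group. We decompose the $p$-primary part of $K_2(\Z[G])$, and hence
that of the second Whitehead group of $G$, into cyclic factors.
\end{abstract}

\maketitle

\section{Introduction and statements of results}

Let $G$ be a finite group. The first three $K$-groups of $\Z[G]$ carry
basic obstructions in topology. The group $K_0$ contains the finiteness
obstruction, and a quotient of $K_1$ contains the Whitehead torsion. By
the work of Hatcher and Wagoner \cite{HW}, a quotient $\mathrm{Wh}_2(G)$
of $K_2$ contains the first obstruction to deforming a pseudo-isotopy
into an isotopy. It is therefore an old problem to compute these groups,
and the cyclic $p$-groups are the first case to consider.

For $K_0$, this case was studied by Kervaire and Murthy \cite{KM} and by
Galovich \cite{Galovich}, who determined the structure of the kernel
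group when $p$ is an odd regular prime. (An odd prime $p$ is
\emph{regular} when the class number of $\Q(\mu_p)$ is prime to $p$.)
Much less is known about $K_2(\Z[G])$. It is a finite group \cite{Kuku}.
Dunwoody \cite{Dunwoody} computed it for the groups of order $2$ and
$3$, and Dennis, Keating, and Stein \cite{DKS} gave lower bounds for its
order for certain $G$. Oliver \cite{Oliver} then determined the
continuous $K_2$ of $\Z_p[G]$ for abelian $p$-groups. This gives access
to the part of $K_2(\Z[G])$ that survives $p$-adic completion. The
remaining part is governed by $K_3(\Z_p[G])$, and for cyclic groups it
turns out to be about as large. As far as we know, the structure of the
$p$-primary part of $K_2(\Z[G])$ has not been determined even when $G$
is cyclic of order $p^2$ with $p\ge5$.

Here we determine it for every cyclic $p$-group when $p\ge5$ is regular.
Let $G$ be cyclic of order $p^{n+1}$, and let $\cK$ be the $p$-primary
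part of $K_2(\Z[G])$. The group $\Delta=\mu_{p-1}\subset\Z_p^\times$
acts on $G$, so $\cK$ is the direct sum of its eigenspaces $\cK^\psi$,
where $\psi$ runs over the powers of the Teichm\"uller character
$\omega$. For $j\ge1$ and $c\ge0$, put
$$
 D_j=\prod_{k=j}^{2j-1}\Z/p^k\Z,\qquad
 D_j'=\prod_{k=j+1}^{2j}\Z/p^k\Z,\qquad
 m_c=\frac{(p-1)p^c+2(-1)^c}{p+1}.
$$
Thus $m_0=1$, $m_1=p-2$, and $m_2=p^2-2p+2$.

\begin{Theorem}\label{main}
Let $p\ge5$ be a regular prime and let $G$ be cyclic of order $p^{n+1}$,
$n\ge0$. Then $\cK^\psi$ is isomorphic to
$$
\begin{cases}
\displaystyle\prod_{j=1}^n(\Z/p^j\Z)^{p^{n-j}},
 &\text{if $\psi$ is odd and }\psi\ne\omega,\\[3mm]
\displaystyle\prod_{j=1}^n(\Z/p^j\Z)^{p^{n-j}-1},
 &\text{if }\psi=\omega,\\[3mm]
\displaystyle\prod_{j=1}^n(D_j\times D_j')^{m_{n-j}},
 &\text{if $\psi$ is even and }\psi\ne\omega^2.
\end{cases}
$$
The group $\cK^{\omega^2}$ is obtained from the last product by removing
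one copy of $D_j$ for each $j$ with $n-j$ even, and adding one copy of
$D_j'$ for each $j$ with $n-j$ odd, where $1\le j\le n$.
\end{Theorem}

In particular, $\cK$ has exponent $p^{2n}$. The group $\mathrm{Wh}_2(G)$
is the cokernel of $\pi_2^s(BG_+)\to K_2(\Z[G])$, and the source of this
map has trivial $p$-part. Hence Theorem \ref{main} also gives the
$p$-primary part of $\mathrm{Wh}_2(G)$.

\begin{Example}
For $|G|=p^2$ we obtain
$\cK\simeq(\Z/p\Z)^{p-3}\times(\Z/p^2\Z)^{(p-1)/2}$. Table \ref{tab}
lists some further cases, with $(p^e)^r$ standing for $(\Z/p^e\Z)^r$.
\end{Example}

\begin{table}[ht]
\caption{The $p$-primary part of $K_2(\Z[G])$}\label{tab}
$$\extrarowheight3pt
\begin{array}{c||l}\hline\hline
|G|&\cK\\ \hline\hline
5^2&(5)^2(5^2)^2\\ \hline
5^3&(5)^{15}(5^2)^9(5^3)^3(5^4)^2\\ \hline
5^4&(5)^{82}(5^2)^{49}(5^3)^{15}(5^4)^{10}(5^5)^3(5^6)^2\\ \hline\hline
7^2&(7)^4(7^2)^3\\ \hline
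7^3&(7)^{35}(7^2)^{20}(7^3)^5(7^4)^3\\ \hline\hline
\end{array}$$
\end{table}

The odd eigenspaces inject into $K_2$ of $\Z_p[G]$, and their
description is essentially contained in Oliver's work. The new content
of the theorem lies in the even eigenspaces. Our proof uses the
computation of topological cyclic homology by B\"okstedt, Hsiang, and
Madsen \cite{BHM}, Coleman's power series, and Soul\'e's construction
\cite{Soule} of $K$-theory classes from norm-compatible units. The last
step combines an order formula with a pair of maps between consecutive
levels whose composite is $p^2$. This device was used by Yang and Yu
\cite{YY} for the cuspidal rational torsion of $J_1(p^n)$.

Regularity enters only in Lemma \ref{global}. Our argument does not
cover irregular primes or the primes $2$ and $3$, and we do not study
the part of $K_2(\Z[G])$ of order prime to $p$.

In Section \ref{sec:outline} we reduce Theorem \ref{main} to four
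propositions. Section \ref{sec:K} contains the $K$-theory that we need,
and Section \ref{sec:maps} contains the algebra. The four propositions
are proved in Section \ref{sec:proofs}.

\section{Outline of proof of Theorem \ref{main}}\label{sec:outline}

\subsection{Notations and conventions}

Throughout, $p\ge5$ is a regular prime, $\kappa=1+p$, and $t=p^2$. We
write $M_\Q$ for $M\otimes\Q$. For $s\ge0$, we set
\begin{align*}
 G_s&=\text{a cyclic group of order $p^{s+1}$ with generator }T_s,\\
 \zeta_s&=\text{a primitive $p^{s+1}$th root of unity, with }
   \zeta_{s+1}^p=\zeta_s,\\
 F_s&=\Q_p(\zeta_s).
\end{align*}
We regard $G_s$ as a subgroup of $G_{s+1}$ through $T_s=T_{s+1}^p$. There
is also the projection $\pr:G_{s+1}\to G_s$ sending $T_{s+1}$ to $T_s$.
We fix $n$ and write $G=G_n$, $T=T_n$, and $R=\Z_p[G]$. For
$0\le m\le n$, the map on $K$-groups induced by $T\mapsto\zeta_m$ is
denoted by $\rho_m$, and $\rho=(\rho_0,\ldots,\rho_n)$. The symbol $\rK$
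denotes the kernel of the augmentation on a $K$-group of a group ring.

The group $\Z_p^\times$ acts on $G_s$ and on $F_s$. Let $\gamma$ denote
the action of $\kappa$, and let $\Lambda=\Z_p[[\gamma-1]]$. We fix a
character $\psi$ of $\Delta$, and put
$$
 \delta=\begin{cases}\gamma-\kappa^2,&\text{if }\psi=\omega^2,\\
 1,&\text{otherwise},\end{cases}\qquad
 \eta=\begin{cases}\kappa-\gamma,&\text{if }\psi=1,\\
 0,&\text{otherwise}.\end{cases}
$$
We further define
\begin{gather*}
 \Omega_s=\gamma^{p^s}-1,\qquad\Omega_s'=(\gamma/\kappa)^{p^s}-1,\\
 V_s=\Lambda/\Omega_s,\qquad S_s=\Lambda/\Omega_s',\qquad
 P_s=\Lambda/\Omega_s\Omega_s',\qquad P=P_n.
\end{gather*}
Then $P_{s,\Q}=V_{s,\Q}\times S_{s,\Q}$, and we let $\sigma$ be the
projection to the second factor. We view elements of $P_{s,\Q}$ as
functions on the roots of $\Omega_s\Omega_s'$. Let $E_s\in P_\Q$ be the
characteristic function of this set of roots. Extension by zero
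identifies $P_{s,\Q}$ with $E_sP_\Q$, and $P_s$ with $E_sP$. Finally,
\begin{align*}
 \pi:P_{s,\Q}\to P_{s-1,\Q}&\quad\text{is restriction},\\
 \iota:P_{s-1,\Q}\to P_{s,\Q}&\quad\text{is $t$ times extension by zero}.
\end{align*}
Thus $\pi\iota=t$. We will see in Lemma \ref{N} that $\iota$ maps
$P_{s-1}$ into $P_s$.

\subsection{Reduction to four propositions}

For even $\psi$, we first replace $\cK^\psi$ by a group defined in terms
of $\Lambda$. Given $\alpha_s\in E_sP_\Q$ for $0\le s\le n$, put
\begin{equation}\label{Phi}
 \Phi_m=\sum_{j=0}^m\left(E_{m-j}+t^{m-j}\eta E_0\right)\alpha_{n-j},
 \qquad 0\le m\le n.
\end{equation}
We call $(\alpha_0,\ldots,\alpha_n)$ a \emph{solution} if
$\Phi_m\in\delta E_mP$ for all $m$. Let $x$ be a variable, and define
\begin{align*}
 \cL&=\Big\{\sum_{s<n}\alpha_sx^s:\ (\alpha_0,\ldots,\alpha_n)
   \text{ is a solution}\Big\}\subset P_\Q[x]/(x^n),\\
 \cA&=\text{the image of }\{\alpha\in\cL:\ \sigma\alpha\in S_n[x]/(x^n)\}
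   \text{ in }(P_\Q/P)[x]/(x^n).
\end{align*}
The variable $x$ allows us to construct many elements of order $p$ in
$\cA$ at once, as modules over $\F_p[[x]]$, and to show that they are
highly divisible. This gives lower bounds for the numbers of large
cyclic factors. The bounds add up to the order of the group, so all of
them are sharp.

\begin{Proposition}\label{odd}
Theorem \ref{main} holds for odd $\psi$.
\end{Proposition}

\begin{Proposition}\label{order}
For even $\psi\ne\omega^2$ we have
$\log_p|\cK^\psi|=3\sum_{j=1}^njp^{n-j}$. For $\psi=\omega^2$, the number
$n(n+1)/2$ is to be subtracted from the right-hand side.
\end{Proposition}

\begin{Proposition}\label{model}
For even $\psi$ we have $\cK^\psi\simeq\cA$.
\end{Proposition}

\begin{Proposition}\label{lower}
Let $\psi$ be even and $k\ge1$. Then $\cA$ has at least as many cyclic
factors of order $\ge p^k$ as the group assigned to $\psi$ in Theorem
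\ref{main}.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{odd}, we may take $\psi$ even. If a finite abelian
$p$-group has $r_k$ cyclic factors of order $\ge p^k$, then the $r_k$
determine the group, and its order is $p^{r_1+r_2+\cdots}$. By
Propositions \ref{model} and \ref{lower}, it is enough to check that the
group in the theorem has the order given in Proposition \ref{order}.

We have $\log_p|D_j|=j(3j-1)/2$ and $\log_p|D_j'|=j(3j+1)/2$. The
identity
$$
 \sum_{c\ge0}m_cz^c\sum_{j\ge1}j^2z^j
 =\frac{1-z}{(1+z)(1-pz)}\cdot\frac{z(1+z)}{(1-z)^3}
 =\frac z{(1-z)^2(1-pz)}
$$
gives $\sum_j3j^2m_{n-j}=3\sum_jjp^{n-j}$. For $\psi=\omega^2$, this
number changes by
$$
 -\frac32\sum_{j=1}^n(-1)^{n-j}j^2+\frac12\sum_{j=1}^nj
 =-\frac{n(n+1)}2,
$$
as required.
\end{proof}

\section{$K$-groups of $\Z_p[G]$ and of cyclotomic fields}\label{sec:K}

\subsection{The group ring}

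In this subsection all spectra are $p$-completed. Let $LBG$ be the free
loop space of $BG$, and let $\varphi$ be the map that traverses a loop
$p$ times.

\begin{theorem}\label{TC}
There is a natural homotopy cartesian square
$$
\begin{array}{ccc}
 \TC(\Sph[G])&\longrightarrow&\Sigma(\Sigma^\infty_+LBG)_{hS^1}\\
 \big\downarrow&&\big\downarrow\\
 \Sigma^\infty_+LBG&\xrightarrow{\ 1-\varphi\ }&\Sigma^\infty_+LBG,
\end{array}
$$
in which the right vertical map is the circle transfer. For $1\le i\le3$
the natural maps
$K_i(R;\Z_p)\to\TC_i(R)\leftarrow\TC_i(\Sph[G])$ are isomorphisms. The
group $\TC_i(\Sph)$ is $\Z_p$ for $i=-1,0,1$, and is zero for $i<-1$ and
for $i=2$.
\end{theorem}

The square and the computation of $\TC(\Sph)$ are due to B\"okstedt,
Hsiang, and Madsen \cite{BHM}; see also \cite[Section IV.3]{NS}. The
first isomorphism is a theorem of Hesselholt and Madsen \cite{HM}. The
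second holds because $\Sph\to\Z$ is $(2p-3)$-connected at $p$; see
\cite{DGM}.

Write $|g|$ for the order of $g\in G$. We introduce the groups
$$
 L=\bigoplus_{g\ne1}\Z_p[g],\quad
 H=\bigoplus_{g\ne1}G/g^{\Z},\quad
 X^*=\bigoplus_{g\ne1}|g|\Z_p\gen g,\quad
 B=\bigoplus_{g\ne1}\frac{G\times\Q_p}{\Z_p(g,-1)},
$$
where $[g]$ and $\gen g$ are formal symbols. They are functorial in $G$,
a summand being sent to zero when $g$ is sent to $1$. Mapping $r\gen g$
to $(1,r)_g$ gives an exact sequence
\begin{equation}\label{B}
 0\to X^*\otimes\QZ\to B\to H\to0.
\end{equation}
Let $\beta:G=\pi_2^s(BG;\QZ)\to K_2(R;\QZ)$ be the Bott map, so that the
Bockstein of $\beta(h)$ is $h\in K_1(R)$. The next lemma is a
low-degree form of the description of the assembly map in \cite{LRRV}.

\begin{Lemma}\label{sequence}
There is an exact sequence, natural in $G$,
\begin{multline*}
 Y_3\to\rK_3(R;\Z_p)\to X^*\to Y_2\to\rK_2(R;\Z_p)\to H\\
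 \to Y_1\to\rK_1(R;\Z_p)\to L\to Y_0,
\end{multline*}
with the following properties. We write $[u]=\sum u_g[g]$ for the image
in $L$ of a unit $u$, constants having image zero.
\begin{enumerate}
\item[(a)] The $Y_i$ are finite. Only the character $\omega$ occurs in
$Y_0$ and $Y_1$, and only $\omega$ and $\omega^2$ occur in $Y_2$. Each
of these eigenspaces has order at most $|G|$.
\item[(b)] There is a natural map $\rK_3(R;\QZ)\to B$ carrying the
universal coefficient sequence to \eqref{B}. It sends $\beta(h)u$ to
$\sum u_g(h,0)_g$.
\item[(c)] If $du/u=\sum a_gg\,dT/T$, then $g^{u_g}=T^{b_g}$ for
$g\ne1$, where $b_g=a_g-\sum_{h^p=g}a_h$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The components $L_gBG$ of $LBG$ are indexed by $g\in G$, and $\varphi$
maps $L_gBG$ to $L_{g^p}BG$. The component $L_1BG$ is equivalent to the
space of constant loops, and contributes $\TC(\Sph)\wedge BG_+$ to the
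square in Theorem \ref{TC}. On the quotient by this component $\varphi$
is nilpotent, so $1-\varphi$ is an equivalence. We obtain a cofiber
sequence
$$
 \TC(\Sph)\wedge BG_+\to\TC(\Sph[G])\to
 C=\bigvee_{g\ne1}\Sigma\Sigma^\infty_+(L_gBG)_{hS^1}.
$$
Here $(L_gBG)_{hS^1}$ is the classifying space of the compact group
$A_g=(G\times\mathbb R)/\Z(g,-1)$. Since $p$ is odd, stable homotopy
agrees with homology in degrees at most $2$. Hence $\pi_1C=L$,
$\pi_2C=H$, and $\pi_3C=X^*$. Also $H_2(BA_g;\QZ)=A_g[p^\infty]$, so
$\pi_3(C;\QZ)=B$. Splitting off the trivial group gives the exact
sequence, with $Y_i=\pi_i(\TC(\Sph)\wedge BG)$.

The reduced homology of $G$ vanishes in even degrees, and in degree
$2i-1$ it is cyclic of order $|G|$ with character $\omega^i$. Thus (a)
follows from the Atiyah--Hirzebruch spectral sequence.

As $G$ is abelian, $BG$ acts on itself by translation, and so it acts on
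the whole cofiber sequence. On $\TC(\Sph[G])$ this action is
multiplication by the classes coming from $\Sigma_+^\infty BG$. On
$BA_g$ it is induced by $G\to A_g$. This proves (b).

For (c), apply $\pi_1$ to the square. We have
$\pi_1\Sigma_+^\infty LBG=\bigoplus_gG=\Omega^1_{R/\Z_p}$, and the left
vertical map is the Dennis trace $u\mapsto du/u$. The circle transfer
sends $[g]$ to the element $g$ of the summand indexed by $g$. This gives
(c), up to a universal sign which we absorb into the map to $C$.
\end{proof}

\subsection{Cyclotomic fields}

We use the following known case of the comparison between $K$-theory and
\'etale cohomology; see \cite[Sections VI.7 and VI.8]{Weibel}.

\begin{theorem}\label{QL}
Let $A$ be $F_m$ or $\Z[1/p,\zeta_m]$. Then $K_4(A;\Z_p)$ is finite, and
there are natural isomorphisms
$$
 K_3(A;\Z_p)\simeq H^1(A,\Z_p(2)),\qquad
 K_2(A;\Z_p)\simeq H^2(A,\Z_p(2)).
$$
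They and their analogues with finite coefficients are compatible, up to
sign, with products and transfers.
\end{theorem}

In particular, the Hilbert symbol identifies $K_2(F_m;\Z_p)$ with
$\mu_{p^{m+1}}$, on which $\Delta$ acts by $\omega$. By the local Euler
characteristic formula, $K_3(F_m;\Z_p)^\psi$ has rank $p^m$.

\begin{Lemma}\label{global}
For odd $\psi$, the group $\cK^\psi$ is isomorphic to the kernel of
$$
 \rho:\rK_2(R;\Z_p)^\psi\to\bigoplus_{m=0}^nK_2(F_m;\Z_p)^\psi.
$$
For even $\psi$, it is isomorphic to the kernel of
$$
 \rho:\rK_3(R;\QZ)^\psi\to\bigoplus_{m=0}^nK_3(F_m;\QZ)^\psi,
$$
taken modulo its maximal divisible subgroup.
\end{Lemma}

\begin{proof}
Put $O_m=\Z[1/p,\zeta_m]$. The rings $\Z[G]$, $\Z[1/p][G]$, $R$, and
$\Q_p[G]$ give a Mayer--Vietoris sequence \cite[Section V.7]{Weibel}.
The groups $K_4(O_m;\QZ)$ and $K_4(F_m;\QZ)$ are both equal to
$H^0(F_m,\QZ(2))$ by Theorem \ref{QL}. Therefore
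$$
 0\to\rK_3(\Z[G];\QZ)\to\rK_3(R;\QZ)\oplus\bigoplus_mK_3(O_m;\QZ)
 \to\bigoplus_mK_3(F_m;\QZ)
$$
is exact. Since $K_2(\Z[G])$ is finite and $K_2(\Z)$ has order $2$, the
group $\cK$ is the quotient of the first term by its maximal divisible
subgroup.

Because $p$ is regular, the class number of $\Q(\zeta_m)$ is prime to
$p$. This field has one prime above $p$. Hence $H^2(O_m,\mu_p)=0$, and
$H^1(O_m,\mu_p)$ injects into $H^1(F_m,\mu_p)$. The first fact gives
$K_3(O_m;\QZ)=K_3(O_m)\otimes\QZ$. By Borel's theorem,
$K_3(O_m;\Z_p)^\psi$ has rank $0$ for even $\psi$ and rank $p^m$ for odd
$\psi$. This settles the even case.

For odd $\psi$, the map $K_3(O_m;\Z_p)^\psi\to K_3(F_m;\Z_p)^\psi$ is a
map of free modules of the same rank, since their torsion has character
$\omega^2$. By the second fact it is injective modulo $p$, so it is an
isomorphism. Thus $K_3(O_m;\QZ)^\psi$ maps isomorphically onto the
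divisible part of $K_3(F_m;\QZ)^\psi$, and the odd case follows.
\end{proof}

Let $\cW$ be the group of $f\in\Z_p[[z-1]]$ with $f(1)\equiv1\bmod p$
and $\prod_{\zeta^p=1}f(\zeta z)=f(z^p)$. Let $U_m$ be the group of
principal units of $F_m$.

\begin{theorem}[{Coleman; see \cite[Chapters 2 and 3]{CS}}]\label{Coleman}
The map $f\mapsto(f(\zeta_m))_m$ is an isomorphism of $\cW$ onto the
inverse limit of the $U_m$ under the norms. The formula
$$
 \log f(z)-\frac1p\log f(z^p)=\int_{\Z_p^\times}z^a\,d\mu_f(a)
$$
defines a measure $\mu_f$, and $f\mapsto\mu_f$ fits into an exact
sequence
$$
 0\to z^{\Z_p}\to\cW\to\Z_p[[\Z_p^\times]]\to\Z_p(1)\to0.
$$
\end{theorem}

From now on we give $\cW$, $U_m$, $K_1(R;\Z_p)$, and $L$ the action of
$\Z_p^\times$ twisted once by the cyclotomic character, and we write the
action of $\Lambda$ on them additively. With this convention
$u\mapsto\beta(T)u$ is equivariant. The symbols $[T_s]$ and $\gen{T_s}$
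will stand for their projections to the $\psi$-eigenspaces. Thus
\begin{equation}\label{bases}
 L^\psi=\bigoplus_{s=0}^nS_s[T_s],\qquad
 H^\psi\simeq\bigoplus_{s=0}^nS_s/p^{n-s},\qquad
 X^{*\psi}=\bigoplus_{s=0}^np^{s+1}V_s\gen{T_s}.
\end{equation}
We fix $f\in\cW^\psi$ such that $\mu_f$ is $\delta$ times the
$\psi$-projection of the Dirac measure at $1$, for the twisted action.
By Theorem \ref{Coleman}, it generates $\cW^\psi$ modulo powers of $z$.

\begin{Lemma}\label{unit}
We have $[f(T_s)]=\delta[T_s]$. If $\psi$ is even, then $f(1)=1$, and
$U_m^\psi$ modulo torsion is free of rank one over $S_m$, with basis
$f(\zeta_m)$.
\end{Lemma}

\begin{proof}
Put $l(z)=zf'(z)/f(z)$. Then $l(z)-l(z^p)=\int az^a\,d\mu_f(a)$. By
Lemma \ref{sequence}(c) for the group $G_s$, the difference
$[f(T_s)]-\delta[T_s]$ lies in $\bigoplus_g|g|\Z_p[g]$. These
differences are compatible under $\pr$ as $s$ varies. But $\pr$ maps
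this lattice for $G_{s+1}$ into $p$ times the lattice for $G_s$. So all
the differences vanish.

If $\psi$ is even, then the untwisted action of $\Delta$ on $f$ is
through the nontrivial character $\psi\omega^{-1}$. Hence $f(1)=1$. For
the same reason, local class field theory shows that
$\cW^\psi\to U_m^\psi$ is onto. The last assertion follows because
$U_m^\psi$ has rank $p^m$.
\end{proof}

\subsection{Soul\'e elements}

Let $\psi$ be even. Let $X$ and $M_m$ be the quotients of
$\rK_3(R;\Z_p)^\psi$ and $K_3(F_m;\Z_p)^\psi$ by their torsion
subgroups. By Lemma \ref{sequence}, $X$ is a subgroup of finite index in
$X^{*\psi}$. Also $K_3(F_m;\QZ)^\psi=M_{m,\Q}/M_m$.

\begin{Lemma}\label{Soule}
There are elements $\ell_m\in M_{m,\Q}$ with the following properties.
\begin{enumerate}
\item[(a)] $M_m$ is free over $V_m$ with basis $p^{m+1}\delta\ell_m$, and
$\beta(\zeta_m)f(\zeta_m)$ is the class of $\delta\ell_m$ modulo $M_m$.
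\item[(b)] We have $\rho_m\gen{T_{n-j}}=0$ for $j>m$, and
$$
 \rho_m\gen{T_{n-j}}=t^j\left(E_{m-j}+t^{m-j}\eta E_0\right)\ell_m
 \qquad\text{for }j\le m.
$$
\item[(c)] The map $\rK_2(R;\Z_p)^\psi\to H^\psi$ is an isomorphism. The
kernel of $\rK_3(R;\QZ)^\psi\to B^\psi$ is $X^{*\psi}/X$. It has order
$|V_n/\delta|$, and $\rho_n$ is injective on it.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $k\ge s$, let $y_k\in K_3(\Z_p[G_s];\QZ)$ be the transfer of
$\beta(T_k)f(T_k)$ from $\Z_p[G_k]$. The norm of $f(T_{k+1})$ is
$f(T_k)$, and $p\beta(T_{k+1})=\beta(T_k)$. So the projection formula
gives $py_{k+1}=y_k$. Hence there is a unique
$z_s\in K_3(\Z_p[G_s];\Z_p)_\Q$ such that $p^{s-k}z_s$ represents $y_k$
for all $k$. Base change for the transfer gives $\pr z_{s+1}=z_s$.

The same construction in the tower of fields $F_k$ gives an element of
$M_{m,\Q}$, which we call $\delta\ell_m$. Note that $\delta$ is
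invertible in $V_{m,\Q}$. Since
$\Z_p[G_k]\otimes_{\Z_p[G_m]}F_m=F_k$, the element $\delta\ell_m$ is the
image of $z_m$ under $T_m\mapsto\zeta_m$.

By Theorem \ref{QL}, $p^{m+1}\delta\ell_m$ is, up to sign, the image of
$f$ under
$$
 \cW^\psi=\varprojlim_kH^1(F_k,\Z_p(2))^\psi\to H^1(F_m,\Z_p(2))^\psi.
$$
The cokernel of this map embeds into the part of
$\varprojlim_kH^2(F_k,\Z_p(2))=\Z_p(1)$ killed by $\Omega_m$, which is
zero. The powers of $z$ have torsion image, and $M_m$ has rank $p^m$.
This proves (a). The elements $p^{m+1}\ell_m$ are compatible under
transfer, so restriction from $F_{m-j}$ to $F_m$ satisfies
\begin{equation}\label{res}
 \res\ell_{m-j}=t^jE_{m-j}\ell_m.
\end{equation}

By Lemmas \ref{sequence}(b) and \ref{unit} for the group $G_s$, the
image of $z_s$ in $X^*_\Q$ differs from $\delta\gen{T_s}$ by an element
of $X^*$. These differences are compatible under $\pr$, and they vanish
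as in the proof of Lemma \ref{unit}. Therefore
$\delta\gen{T_s}=z_s-z_{-1}$ in $X_\Q$, where
$z_{-1}\in K_3(\Z_p;\Z_p)_\Q$ is the common augmentation of the $z_s$.
Now $\rho_m(z_{n-j})$ is the restriction of $\delta\ell_{m-j}$ if
$j\le m$, and of $z_{-1}$ if $j>m$. If $\psi\ne1$, then $z_{-1}=0$ and
(b) follows from \eqref{res}.

Let $\psi=1$, so that $\delta=1$. The element $z_{-1}$ is given by the
same construction for the trivial group, so the transfer of $z_0$ to
$\Z_p$ is $z_{-1}/p$. As $\Q_p[G_0]=\Q_p\times F_0$, we get
$z_{-1}/p=z_{-1}+\tr_{F_0/\Q_p}\ell_0$. Restricting to $F_0$ gives
$\res z_{-1}=-p\ell_0$. Since $\eta$ takes the value $p$ at $\gamma=1$,
we again obtain (b).

By (b), $\rho_n(p^{n+1}\gen T)$ is a unit multiple of $p^{n+1}\ell_n$.
By (a), it has order $|V_n/\delta|$ modulo $M_n$. This order is $|G|$ if
$\psi=\omega^2$, and $1$ otherwise. On the other hand, $X^{*\psi}/X$
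embeds into $Y_2^\psi$, whose order is at most $|V_n/\delta|$. So this
embedding is an isomorphism, and $\rho_n$ is injective on $X^{*\psi}/X$.
Since $Y_1^\psi=0$, Lemma \ref{sequence} now gives (c).
\end{proof}

\section{Properties of $\pi$ and $\iota$}\label{sec:maps}

In this section $\psi$ is even and $n\ge1$. Lemma \ref{solutions}
produces elements of $\cL$, and Lemma \ref{bulk} shows that many of them
have small denominators. Lemma \ref{height} corrects them so that they
define elements of $\cA$.

\begin{Lemma}\label{N}
Let $s\ge1$.
\begin{enumerate}
\item[(a)] The map $\iota$ is multiplication by an element
$N_s\in\Lambda$ which is a unit multiple of
$\Omega_s\Omega_s'/\Omega_{s-1}\Omega_{s-1}'$. In particular, it embeds
$P_{s-1}$ into $P_s$ with torsion-free cokernel. Moreover, for
$e\in P_{s-j}$,
$$
 \sigma(\iota^je)=p^j(\Omega_s'/\Omega_{s-j}')\,\sigma e.
$$
\item[(b)] The image of $N_s-t$ in $P_s$ lies in $\delta P_s\cap\ker\pi$.
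\item[(c)] There is $C_s\in\delta\Omega_{s-1}\Omega_{s-1}'\Lambda$ such
that $N_s+pC_s\equiv t\bmod\Omega_s'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $w=\gamma^{p^{s-1}}$, $q=\kappa^{p^{s-1}}$, and
$\nu(w)=1+w+\cdots+w^{p-1}$. Let
$$
 N_s=\frac p{\nu(1/q)}\,w^{1-p}\nu(w)\nu(w/q).
$$
The first factor is a unit, and $N_s$ takes the value $t$ at $w=1$ and
at $w=q$. This gives the first assertions of (a). The last one holds
because $\Omega_s'/\Omega_{s-j}'=p^jE_{s-j}$ in $S_s$.

For (b), we need only treat $\delta=\gamma-\kappa^2$. Evaluation at
$\gamma=\kappa^2$ identifies $P_s/\delta$ with $\Z/t^{s+1}\Z$. The value
of $N_s$ there is
$$
 p\,q^{1-p}\nu(q^2)=t+p\sum_{k=1}^{(p-1)/2}(q^k-q^{-k})^2.
$$
Modulo $p^{3s}$, the sum is congruent to $4(q-1)^2\,p(p^2-1)/24$. As
$p\ge5$, it is divisible by $p^{2s+1}$, and (b) follows.

For (c), consider the discrete valuation ring
$\Lambda/\nu(w/q)\simeq\Z_p[\mu_{p^s}]$. In it
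$\delta\Omega_{s-1}\Omega_{s-1}'$ has valuation at most $2p^{s-1}+1$,
while $p$ has valuation $(p-1)p^{s-1}$. So we can choose $C_s$ in the
given ideal with $C_s\equiv p\bmod\nu(w/q)$. Then $N_s+pC_s-t$ vanishes
at every root of $\Omega_s'$.
\end{proof}

We now define $\Z_p[[x]]$-modules $\cD_c\subset P_c[[x]]$. If
$\psi\ne1$, let $\cD_c=\delta P_c[[x]]$, and put $\vartheta_v=0$ for
$v\in\cD_c$. If $\psi=1$, let $\cD_c$ consist of those $v$ for which
$$
 v|_{\gamma=1}=\kappa(x-p)\vartheta_v
 \quad\text{with }\vartheta_v\in\Z_p[[x]].
$$
In both cases $\pi$ maps $\cD_c$ onto $\cD_{c-1}$. Define
$\Z_p[[x]]$-linear maps $\Theta_c:\cD_c\to P_{c,\Q}[[x]]$ by
$$
 \Theta_0v=v+\eta\vartheta_v,\qquad
 \Theta_cv=x^cv+t^{-1}\iota\,\Theta_{c-1}\pi v.
$$
Thus $\Theta_nv=\sum_{c=0}^nx^cE_cv+\eta\vartheta_vE_0$. For
$v\in\cD_n$ and $c+j=n$, we also have
\begin{equation}\label{expand}
 t^j\Theta_nv=\iota^j\Theta_c\pi^jv
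 +\sum_{l=1}^jt^lx^{c+l}\iota^{j-l}\pi^{j-l}v.
\end{equation}

\begin{Lemma}\label{solutions}
The series $\alpha=\sum_{c=0}^nx^cE_cv+\eta\vartheta E_0$, taken modulo
$x^n$, belongs to $\cL$ in each of the following cases:
\begin{enumerate}
\item[(a)] $v\in\cD_n$ and $\vartheta=\vartheta_v$, so that
$\alpha=\Theta_nv$;
\item[(b)] $\psi=1$, $v=\kappa(1-x)$, and $\vartheta=-1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $h=v/(1-x)=\sum h_rx^r$ and $a(x)=E_0(h+\eta\vartheta)=\sum a_rx^r$.
Put $\varepsilon_k=E_k-E_{k-1}$ for $k\ge1$. For $s<n$, the coefficient
$\alpha_s$ of $\alpha$ lies in $E_sP_\Q$ and satisfies
$$
 E_0\alpha_s=a_s,\qquad
 \varepsilon_k\alpha_s=\varepsilon_kh_{s-k}\quad(1\le k\le s).
$$
We must supply $\alpha_n$. Put $E_0\alpha_n=\sum_{r\ge n}t^{r-n}a_r$,
choose $h^*\in\delta P$ with $E_0h^*=(1+\eta)E_0\alpha_n$, and put
$$
 \varepsilon_k\alpha_n=\varepsilon_k(h^*+h_{n-1}+\cdots+h_{n-k}),
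 \qquad1\le k\le n.
$$
We claim that $\Phi_m=E_m(h^*+h_{n-1}+\cdots+h_{n-m})$, which proves the
lemma. The components at $\varepsilon_k$ agree by \eqref{Phi}, and the
claim holds for $m=0$. For $m\ge1$, the element $E_0(\Phi_m-\Phi_{m-1})$
is the coefficient of $x^{n-m}$ in
$$
 a(x)+\eta\left(a(x)+(t-1)\frac{a(x)-a(t)}{x-t}\right).
$$
We have to show that this series is $E_0h$. This is clear wherever
$\eta$ vanishes. It remains to take $\psi=1$ and to evaluate at
$\gamma=1$, where the series becomes
$$
 \frac{\kappa(x-p)a(x)+p(1-t)a(t)}{x-t}.
$$
In case (a) we have $a(x)=(x-t)\vartheta/(1-x)$ at $\gamma=1$, and we get
$\kappa(x-p)\vartheta/(1-x)$. In case (b) we have $a(x)=1$, and we get
$\kappa$. Both are the value of $h$.
\end{proof}

Define $\Z_p[[x]]$-submodules of $P_c[[x]]$ by
$$
 \cE_c=\sum_{s=0}^cx^s\iota^{c-s}P_s[[x]],\qquad
 I_c=(\Theta_c\cD_c\cap\cE_c)+t\cE_c,
$$
and define ideals $Z_c\subset P_c$ by
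$$
 Z_0=\delta P_0,\qquad Z_1=\ker\pi,\qquad
 Z_c=\pi^{-1}(\iota Z_{c-2})\quad(c\ge2).
$$

\begin{Lemma}\label{bulk}
For $c\ge0$ we have $x^{c+1}Z_c\subset I_c$. For $c\ge1$ we have
\begin{enumerate}
\item[(a)] $\iota I_{c-1}\subset I_c$,
\item[(b)] $x^c\iota P_{c-1}\subset I_c$ and $x\iota\cE_{c-1}\subset I_c$,
\item[(c)] $x^cZ_c\subset I_c+\iota\cE_{c-1}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We use induction on $c$. A tilde denotes a lift under $\pi$, and
elements of $\cD_{c-1}$ are lifted to $\cD_c$. For $c=0$ and $\psi\ne1$,
the map $\Theta_0$ is the inclusion. For $c=0$ and $\psi=1$, the
assertion follows from
\begin{equation}\label{base}
 \Theta_0(\gamma-1)=\gamma-1,\qquad
 \Theta_0\big(\kappa(x-p)+\gamma-1\big)=\kappa x-t.
\end{equation}

Now let $c\ge1$. Part (a) follows from
$\Theta_c(t\tilde v)=tx^c\tilde v+\iota\Theta_{c-1}v$.

For $e\in P_{c-1}$, Lemma \ref{N}(b) shows that
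$\iota e-t\tilde e=(N_c-t)\tilde e$ lies in $\cD_c\cap\ker\pi$. Its
image under $\Theta_c$ is $x^c\iota e-tx^c\tilde e$, which gives the
first inclusion in (b). The second follows from the first, for all
levels up to $c$, together with (a).

For (c), let $Y$ be the set of $y\in P_c[[x]]$ with
$x^cy\in I_c+\iota\cE_{c-1}$. It is a $\Z_p[[x]]$-module containing
$tP_c[[x]]$. By the definition of $\Theta_c$,
\begin{equation}\label{criterion}
 v\in\cD_c\ \text{ and }\ \Theta_{c-1}\pi v\in t\cE_{c-1}
 \quad\Longrightarrow\quad v\in Y.
\end{equation}
First let $z\in\ker\pi$. If $\delta=1$, then \eqref{criterion} applies
to $v=z$. Otherwise the value of $z$ at $\gamma=\kappa^2$, taken modulo
$t^{c+1}$, has the form $at^c$ with $a\in\Z_p$. Then
$v=z-at^c\in\cD_c$, and
$$
 \Theta_{c-1}\pi v=-at^c\sum_{s<c}x^sE_s\in t\cE_{c-1}.
$$
In both cases $z\in Y$. This proves (c) for $c=1$.

Next let $c\ge2$ and $\pi z=\iota z'$ with $z'\in Z_{c-2}$. By induction
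there is $v'\in\cD_{c-2}$ with
$\Theta_{c-2}v'\equiv x^{c-1}z'\bmod t\cE_{c-2}$. Put
$$
 h=(N_{c-1}-t)\tilde z'-t\tilde v'\in\cD_{c-1}.
$$
Then $h\equiv\iota z'\bmod t$ and $\pi h=-tv'$. Hence
$\Theta_{c-1}h=x^{c-1}h-\iota\Theta_{c-2}v'$ lies in $t\cE_{c-1}$, and
$\tilde h\in Y$ by \eqref{criterion}. Since $z-\tilde h$ lies in
$(\ker\pi+tP_c)[[x]]$, we get $z\in Y$. This proves (c).

Finally, multiplying (c) by $x$ and applying (b) gives
$x^{c+1}Z_c\subset I_c$.
\end{proof}

For $k\ge1$, let $\cH_k$ be the subspace of $(P/pP)[x]/(x^n)$ formed by
the reductions of those $W\in P[x]/(x^n)$ for which $W/p$ represents an
element of $p^{k-1}\cA$. Its dimension is the number of cyclic factors
of $\cA$ of order $\ge p^k$. By a \emph{monomial} we mean an expression
$$
 p^ax^r\iota^{n-s}e,\qquad a\ge0,\quad0\le s\le r\le n-1,\quad e\in P_s.
$$
We say that it has \emph{level} $s$ and \emph{weight} $a+n+r-2s$.

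\begin{Lemma}\label{height}
Let $W\in P[x]/(x^n)$ belong to $p^k\cL$. Suppose that
$\sigma W=\sigma W'$, where $W'$ is a sum of monomials of weight at
least $k$. Then the reduction of $W$ modulo $p$ lies in $\cH_k$.
\end{Lemma}

\begin{proof}
Consider a monomial $p^ax^r\iota^{n-s}e$ of $W'$ with $r>s$, and lift
$e$ to $\Lambda$. The element $C_{s+1}e$ lies in $\cD_n$ and has image
zero in $P_s$. We add to $W$ the element
$$
 p^{a+1}t^{n-s-1}\Theta_n(x^{r-s-1}C_{s+1}e)
 =\sum_{l=0}^{n-s-1}p^{a+1+2l}x^{r+l}\iota^{n-s-1-l}(C_{s+1}e).
$$
It is divisible by $p$. It lies in $p^k\cL$ by Lemma \ref{solutions},
because
$$
 a+2(n-s)-1\ge a+n+r-2s\ge k.
$$
By Lemma \ref{N}, the given monomial and the term $l=0$ together have
the same image under $\sigma$ as $p^{a+2}x^r\iota^{n-s-1}e$. This is a
monomial of the same weight and of level $s+1$. A term with $l\ge1$
either vanishes modulo $x^n$, or is a monomial of level $s+1+l$ whose
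weight exceeds the original weight by $l-1$.

We have thus replaced one monomial by finitely many of higher level,
without changing the hypotheses or the reduction of $W$. After finitely
many steps, all monomials satisfy $r=s$. For such a monomial, Lemma
\ref{N}(a) shows that the image under $\sigma$ is divisible by
$p^{a+n-s}$, and hence by $p^k$. Then $W/p^k$ represents an element of
$\cA$, which proves the lemma.
\end{proof}

\section{Proof of Propositions}\label{sec:proofs}

\subsection{Proof of Proposition \ref{odd}}

Let $\psi\ne\omega$ be odd. Then $K_2(F_m;\Z_p)^\psi=0$, and Lemmas
\ref{sequence} and \ref{global} give $\cK^\psi\simeq H^\psi$. The result
follows from \eqref{bases}.

Let $\psi=\omega$. Theorem \ref{Coleman} gives $(1-1/p)\log f(1)=1$, so
$f(1)$ generates $1+p\Z_p$. Consider the symbols
$$
 c_j=\{T,f(T^{p^j})\}\in\rK_2(R;\Z_p)^\omega,\qquad1\le j\le n+1.
$$
If $m\ge j$, then $f(\zeta_{m-j})$ is a product of conjugates of
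$f(\zeta_m)$. It is therefore a norm to $F_m$ from every $F_k$, and
$\rho_m(c_j)=0$. If $m<j$, then $\rho_m(c_j)$ is the Hilbert symbol of
$\zeta_m$ and $f(1)$. The norm of $f(1)$ from $F_m$ to $\Q_p$ generates
$1+p^{m+1}\Z_p$, so this symbol generates $\mu_{p^{m+1}}$.

By Lemmas \ref{sequence} and \ref{unit}, $c_j$ maps to a generator of
the summand $S_{n-j}/p^j$ of $H^\omega$ for $j\le n$, and $c_{n+1}$ maps
to zero. The kernel of $\rK_2(R;\Z_p)^\omega\to H^\omega$ has order at
most $p^{n+1}$. Hence it is generated by $c_{n+1}$, and $\rho_n$ maps it
isomorphically onto $\mu_{p^{n+1}}$. It follows that
$\ker\rho_n\simeq H^\omega$.

In $\ker\rho_n$, the elements $c_1,\ldots,c_n$ generate a direct summand
isomorphic to $\prod_{j=1}^n\Z/p^j\Z$. By the triangular shape of
$(\rho_m(c_j))$, this summand maps onto $\prod_{m<n}\mu_{p^{m+1}}$, and
so it maps isomorphically. By Lemma \ref{global}, $\cK^\omega$ is
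isomorphic to the quotient of $H^\omega$ by this summand. \qed

\subsection{Proof of Proposition \ref{order}}

Put $M=\bigoplus_mM_m$ and $M^*=\bigoplus_mp^{m+1}V_m\ell_m$. The
elements $\gen{T_s}$ and $\ell_m$ identify both $X^{*\psi}$ and $M^*$
with the lattice $\bigoplus_{s=0}^np^{s+1}V_s$. We compute the
determinant of $\rho$ by evaluating at the roots of $\Omega_n$.

At a root of unity of order $p^k$, the matrix in Lemma \ref{Soule}(b) is
indexed by $k\le m\le n$ and $0\le j\le n-k$. Its entry is zero for
$m-j<k$, and is a unit multiple of $t^j$ for $m-j=k$. A given $j$ occurs
for $p^{n-j}$ roots. So the determinant has valuation
$2\sum_jjp^{n-j}$, and $\rho:X_\Q\to M_\Q$ is an isomorphism.

By Lemma \ref{Soule}(c), $\rK_3(R;\QZ)^\psi$ is an extension of $H^\psi$
by $X_\Q/X$, and the latter maps onto $M_\Q/M$. Hence the kernel in
Lemma \ref{global} is finite, and
$$
 |\cK^\psi|=|H^\psi|\,[M:\rho X]
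 =p^{3\sum_jjp^{n-j}}\,\frac{[X^{*\psi}:X]}{[M^*:M]}.
$$
The last fraction is $\prod_{m<n}|V_m/\delta|^{-1}$. It equals
$p^{-n(n+1)/2}$ if $\psi=\omega^2$, and $1$ otherwise. \qed

\subsection{Proof of Proposition \ref{model}}

We have just seen that $\cK^\psi$ is the kernel of $\rho$ on
$\rK_3(R;\QZ)^\psi$. By Lemma \ref{Soule}(c), it embeds into $B^\psi$.
We determine its image.

To $\xi=\sum\xi_s\gen{T_s}\in X_\Q$ and
$\theta=\sum\theta_s[T_s]\in L^\psi$ we attach the tuple
$$
 \alpha_s=\iota^{n-s}(\xi_s,\,p^{s-n}\theta_s)\in E_sP_\Q,
 \qquad0\le s\le n.
$$
By Lemma \ref{N}(a), the tuples obtained in this way are exactly those
with $\sigma\alpha_s\in S_n$ for all $s$. Write
$\Phi_m=(\Phi_m',\Phi_m'')\in V_{m,\Q}\times S_{m,\Q}$ for the elements
\eqref{Phi}. Lemma \ref{Soule}(b) says that
\begin{equation}\label{first}
 \rho_m\xi=\Phi_m'\ell_m.
\end{equation}

Suppose that $\theta=[u]$ with $u\in\rK_1(R;\Z_p)^\psi$. The kernel of
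$u\mapsto[u]$ is finite, so $\delta u=\sum\theta_sf(T_s)$ modulo
torsion. In $U_{m,\Q}^\psi$ we have $f(\zeta_{m-j})=p^jE_{m-j}f(\zeta_m)$
by the norm relation, and $f(1)$ is trivial. Therefore
\begin{equation}\label{second}
 \delta\,u(\zeta_m)=\Phi_m''\,f(\zeta_m)\quad\text{in }U_{m,\Q}^\psi.
\end{equation}
By Lemma \ref{unit}, this forces $\Phi_m''\in\delta S_m$. The condition
$\Phi_n''\in\delta S_n$ defines a subgroup of $L^\psi$ of index
$|S_n/\delta|$. By Lemma \ref{sequence}(a), the image of
$\rK_1(R;\Z_p)^\psi$ has at most this index. So $\theta$ comes from a
unit if and only if $\Phi_n''\in\delta S_n$.

This condition can always be met by changing $\theta_n$, which does not
affect the image of $\theta$ in $H^\psi$. By Lemma \ref{Soule}(c), every
element of $\rK_3(R;\QZ)^\psi$ therefore has the form $\xi-\beta(T)u$.

Write $\Phi_m''=\delta\lambda$ in $S_m$, with $\lambda\in\Lambda$. The
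product of $\beta(\zeta_m)$ with a $p$-power root of unity is zero,
because it comes from $\pi_3^s(BG_m;\QZ)=0$. Hence \eqref{first},
\eqref{second}, and Lemma \ref{Soule}(a) give
$$
 \rho_m(\xi-\beta(T)u)=(\Phi_m'-\delta\lambda)\ell_m\bmod M_m.
$$
This vanishes if and only if $\Phi_m'-\delta\lambda$ lies in
$\delta p^{m+1}V_m=\delta\Omega_m'V_m$, that is, if and only if
$\Phi_m\in\delta P_m$. Thus the image of $\cK^\psi$ in $B^\psi$ is
parametrized by the solutions with $\sigma\alpha_s\in S_n$ for all $s$.

By Lemma \ref{sequence}(b), the component of index $s$ of this image is
$\xi_s\gen{T_s}-\theta_s(T,0)_{T_s}$. In $B$ we have
$p^{n-s}(T,0)_{T_s}=\gen{T_s}$. By \eqref{B} and \eqref{bases}, the
component vanishes exactly when $\theta_s=p^{n-s}\lambda$ and
$\xi_s\in\lambda+\Omega_s'V_s$ for some $\lambda\in\Lambda$. This means
that $(\xi_s,p^{s-n}\theta_s)\in P_s$, or equivalently that
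$\alpha_s\in P$.

It remains to discard $\alpha_n$. We have
$$
 \Phi_n=\sum_{s=0}^n(1+t^s\eta E_0)\alpha_s\in P.
$$
Since $\sigma(\eta E_0)=0$, the condition on $\sigma\alpha_n$ follows
from the conditions for $s<n$. If $\alpha_s\in\iota^{n-s}P_s$, then
$t^sE_0\alpha_s\in\iota^nP_0\subset P$. Also $1+t^n\eta E_0$ is a unit
of $P$. Hence $\alpha_n\in P$ as soon as $\alpha_s\in P$ for all $s<n$.
This proves that $\cK^\psi\simeq\cA$. \qed

\subsection{Proof of Proposition \ref{lower}}

We may assume $n\ge1$. Put $y=\gamma-1$, so that
$P_c/pP_c=\F_p[y]/(y^{2p^c})$. Modulo $p$, the map
$\iota:P_{c-1}\to P_c$ is injective, and is multiplication by a unit
times $y^{2(p^c-p^{c-1})}$. Hence the reduction of $Z_c$ is the ideal
$(y^{d_c})$, where $d_0$ is $1$ if $\psi=\omega^2$ and $0$ otherwise,
$d_1=2$, and
$$
 d_{c+1}=2(p^c-p^{c-1})+d_{c-1}\qquad(c\ge1).
$$
For $c\ge1$, the reduction of $\iota Z_{c-1}$ is $(y^{d_{c+1}})$. Using
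$m_c+m_{c+1}=(p-1)p^c$, we find for $\psi\ne\omega^2$ that
$$
 d_c=p^c-m_c,\qquad d_{c+1}=p^c+m_c.
$$
For $\psi=\omega^2$, each $d_c$ with even index is larger by $1$.

Consider the pairs $(c,e)$ with $0\le c<n$ and $d_c\le e<d_{c+1}$. For
such a pair put $j=n-c$. Put $\epsilon=0$ if $e<p^c$, and $\epsilon=1$
if $e\ge p^c$. By the formulas for $d_c$, the group assigned to $\psi$
in Theorem \ref{main} is
\begin{equation}\label{target}
 \prod_{(c,e)}\ \prod_{i=0}^{j-1}\Z/p^{j+\epsilon+i}\Z.
\end{equation}

We attach to each pair an element $w_{c,e}\in P_c[[x]]$. For $c\ge1$,
Lemma \ref{bulk}(c) lets us choose $w_{c,e}\in\Theta_c\cD_c$ with
\begin{equation}\label{w}
 w_{c,e}\equiv x^cz+\iota b\bmod t\cE_c,\qquad
 z\in P_c,\quad z\equiv y^e\bmod p,\quad b\in\cE_{c-1}.
\end{equation}
When $e\ge2(p^c-p^{c-1})$, we use Lemma \ref{bulk}(b) instead, and take
$b=0$. For $c=0$, let $w_{0,e}=z$, where $z=\delta$ if $\psi=\omega^2$
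and $z=y^e$ otherwise. This element also lies in $\Theta_0\cD_0$, except
when $\psi=1$ and $e=0$.

We claim that, for $i\ge0$,
\begin{equation}\label{claim}
 x^i\iota^jw_{c,e}\bmod p\ \text{ lies in }\cH_k\quad
 \text{whenever }k\le j+\epsilon+\min(i,j-1).
\end{equation}
Leave the exceptional pair aside for the moment. Choose $v\in\cD_n$ with
$\Theta_c\pi^jv=w_{c,e}$, and put $W=t^j\Theta_n(x^iv)$. As $k\le2j$, we
have $W\in p^k\cL$. By \eqref{expand},
$$
 W=x^i\iota^jw_{c,e}+\sum_{l=1}^jt^lx^{i+c+l}\iota^{j-l}\pi^{j-l}v.
$$
Modulo $x^n$, the $l$th term of the sum consists of monomials of weight
at least $j+i+l$. The contributions of $\iota b$ and $t\cE_c$ in
\eqref{w} have weight at least $j+i+1$. The remaining term
$x^{i+c}\iota^jz$ is zero or has weight $j+i$. If $\epsilon=1$, then
$z=\Omega_c'z'+pz''$ for some $z',z''\in P_c$. In that case the term has
the same image under $\sigma$ as $px^{i+c}\iota^jz''$, which is zero or
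has weight $j+i+1$. Lemma \ref{height} now gives \eqref{claim}.

For the exceptional pair we have $j=n$, $\epsilon=0$, and $w_{0,0}=1$.
If $i\ge1$, take
$$
 W=t^n\Theta_n\big(x^{i-1}(\kappa(x-p)+y)\big).
$$
By \eqref{expand} and \eqref{base}, it is congruent to $x^i\iota^n1$
modulo $p$, and it is a sum of monomials of weight at least $n+i$. So
Lemma \ref{height} applies. If $i=0$, take $t^n$ times the series in
Lemma \ref{solutions}(b). It is a sum of monomials of weight at least
$n$, and it is congruent to $\iota^n(1+y-x)$ modulo $p$. We already know
that $\iota^ny$ and $x\iota^n1$ lie in $\cH_n$, so $\iota^n1$ does too.
This completes the proof of \eqref{claim}.

Now fix $k$. Let $\mathscr T$ be the set of pairs with
$2j-1+\epsilon\ge k$, which we may assume to be nonempty. For a pair in
$\mathscr T$, put $i_{c,e}=\max(0,k-j-\epsilon)$. The number of factors
of order $\ge p^k$ in \eqref{target} is
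\begin{equation}\label{count}
 \sum_{(c,e)\in\mathscr T}(n-c-i_{c,e}).
\end{equation}
There are $c_0$ and $e_0\in\{d_{c_0},p^{c_0}\}$ such that $\mathscr T$
consists of all pairs with $c<c_0$, together with the pairs $(c_0,e)$
with $e\ge e_0$. Let $J$ be the ideal $(y^{e_0})$ of $P_{c_0}/pP_{c_0}$.

We show by induction on $c_0$, for sets of this form, that the
reductions of the elements $\iota^{c_0-c}w_{c,e}$, $(c,e)\in\mathscr T$,
are a basis of an $\F_p[[x]]$-submodule of $J[[x]]$ of colength
$\sum_{\mathscr T}c$. This is clear for $c_0=0$. For $c_0\ge1$, consider
the filtration
$$
 (y^{d_{c_0+1}})\subset\iota(P_{c_0-1}/pP_{c_0-1})\subset J.
$$
By induction, the pairs with $c<c_0$ give such a basis in the first
step. By \eqref{w}, the pairs with $c=c_0$ give $x^{c_0}$ times a basis
of each of the two successive quotients. Here we use that $b=0$ whenever
$y^e$ lies in the middle step. This proves the assertion, and in
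particular $\dim J=|\mathscr T|$.

It follows that the elements $x^{i_{c,e}}\iota^{c_0-c}w_{c,e}$ generate
a submodule of $J[[x]]$ of colength $\sum_{\mathscr T}(c+i_{c,e})$. Its
image in $J[x]/(x^n)$ has dimension at least
$$
 n|\mathscr T|-\sum_{(c,e)\in\mathscr T}(c+i_{c,e}),
$$
which is the number \eqref{count}. By \eqref{claim}, the injective map
$\iota^{n-c_0}$ carries this image into $\cH_k$. This proves the
proposition. \qed

\end{document}
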